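# Finite simple subgroups of the space Cremona group over every field of characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite non-abelian simple subgroups of $\mathrm{Cr}_3(k)=\mathrm{Bir}(\mathbb P^3_k)$ for every field $k$ of characteristic zero. In particular, $\mathrm{PSL}_2(7)$ occurs if and only if $-1$ is a sum of four squares in $k$. We also show that $\mathfrak A_5$ and $\mathfrak A_6$ are the only non-abelian simple subquotients of finite groups acting faithfully on a smooth real rationally connected threefold with a real point.

## 1. Introduction

All fields have characteristic zero, and "simple" means finite, simple and non-abelian.

**Known results.** Prokhorov [P1] proved that the simple subgroups of $\mathrm{Cr}_3(\mathbb C)$ are $\mathfrak A_5$, $\mathfrak A_6$, $\mathrm{PSL}_2(7)$, $\mathrm{SL}_2(8)$, $\mathfrak A_7$ and $\mathrm{PSp}_4(3)$. He also showed that $\mathrm{PSL}_2(11)$ is the only other simple group acting on a rationally connected complex threefold. Over $\mathbb C$, quasi-simple and almost simple groups are treated in [BCDP] and [F].

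Over non-closed fields, the best classification I know is due to Cheltsov, Pinardin and Prokhorov [CPP]: the simple subgroups of $\mathrm{Cr}_3(\mathbb R)$ are $\mathfrak A_5$ and $\mathfrak A_6$. Their exclusion of $\mathrm{PSL}_2(7)$ uses rationality over $\mathbb R$ and the fact that the Galois group has order two. Zaitsev [Z] bounds the orders of finite subgroups of $\mathrm{Cr}_3(\mathbb Q)$.

**New results.** The *level* $s(k)$ is the least number of squares in $k$ with sum $-1$, or $\infty$ if there is none. Let $\zeta$ be a primitive seventh root of unity.

**Theorem A.** *A simple group embeds in $\mathrm{Cr}_3(k)$ if and only if it appears in the following table and $k$ satisfies the stated condition.*

| Group | Condition |
|---|---|
| $\mathfrak A_5$, $\mathfrak A_6$ | none |
| $\mathrm{PSL}_2(7)$ | $s(k)\le4$ |
| $\mathrm{SL}_2(8)$ | $s(k)\le4$ and $\zeta+\zeta^{-1}\in k$ |
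| $\mathfrak A_7$ | $\sqrt{-7}\in k$ |
| $\mathrm{PSp}_4(3)$ | $\sqrt{-3}\in k$ |

For example, $\mathrm{PSL}_2(7)$ occurs over every $p$-adic field. It occurs over a number field exactly when that field is totally imaginary.

**Theorem B.** *Let $X$ be a geometrically rationally connected threefold over $k$. If $\mathrm{Bir}(X)$ contains a simple group other than $\mathfrak A_5$ and $\mathfrak A_6$, then $-1$ is a sum of four squares in $k(X)$.*

**Corollary C.** *Let $X$ be a smooth real geometrically rationally connected threefold with $X(\mathbb R)\ne\varnothing$. Every simple subquotient of a finite subgroup of $\mathrm{Bir}(X)$ is $\mathfrak A_5$ or $\mathfrak A_6$.*

Indeed, a subquotient $H/N$ acts faithfully on $\mathbb R(X)^N$, which is a formally real field. Even for $X=\mathbb P^3$ this goes beyond [CPP], because $X/N$ need not be rational.

**Method and credit.** The reduction to Fano threefolds and the use of invariant K3 surfaces and mobile linear systems follow [P1] and [CPP]. From [CPP] I also take the use of Ambro's theorem, the blow-up of the non-Gorenstein points, and the count of $(-2)$-curves. The new ingredients are semistability of the tangent sheaf, a syzygy count, a Galois symmetry on the fixed locus of an element of order 7, and an argument with the invariant effective cone.

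No statement of [CPP] is assumed, and two of its auxiliary claims need correction.

- The 9-dimensional irreducible representations of $\mathrm{SL}_2(8)$ are real. Section 6 gives a real geometrically rational threefold with an $\mathrm{SL}_2(8)$-action and no real points. So Theorem A′ of [CPP] fails for this group.
- The group $7{:}3$ can fix a Gorenstein terminal singular point, for example $x_0^2=x_1x_2x_3+x_1^7+x_2^7+x_3^7$. We allow for such points.

**Conventions.** Points, divisors and class groups are geometric unless stated otherwise. When proving necessary conditions we may assume that $k$ is finitely generated and $\bar k\subset\mathbb C$. We use the equivariant minimal model program (MMP) over $k$, see [BCHM, P3]. Character tables and subgroup lists are those of the ATLAS.

## 2. Preliminaries

### Quadratic forms

Let $\pi$ be the sum of eight squares. It is a Pfister form, and the level of a field is a power of 2 or $\infty$. So $\pi$ is hyperbolic over $F$ if $s(F)\le4$, and anisotropic otherwise [L].

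A *neighbour* of $\pi$ is a form of dimension at least 5 that is similar to a subform of $\pi$. A neighbour is isotropic over $F$ if and only if $s(F)\le4$.

### Characters

We use two standard facts.

**(D1)** Let a perfect finite group act on a normal projective $F$-variety. Let $A$ be a geometric divisor class invariant under this group and under $\mathrm{Gal}(\bar F/F)$. The universal central extension acts on $\mathcal O(A)$ in a unique way. Hence its character on $H^0(A)$ takes values in $F$. The same holds for the space of quadrics containing the image of the map given by $|A|$.

**(D2)** An irreducible representation is realizable over its character field if its restriction to some subgroup contains, with multiplicity one, a linear character with values in that field.

### The Klein group

Until the end of Section 5, put $G=\mathrm{PSL}_2(7)$. Fix $\tau\in G$ of order 7, and let $\Gamma=7{:}3$ be the normalizer of $\langle\tau\rangle$. An eigenvalue $\zeta^w$ of $\tau$ is said to have *weight* $w\in\mathbb Z/7$.

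The subgroups of index less than 21 are $G$, $\mathfrak S_4$, $\Gamma$ and $\mathfrak A_4$, of indices 1, 7, 8 and 14. None has a faithful 2-dimensional representation. A finite stabilizer acts faithfully on the tangent space, so none of these groups fixes a point of a smooth surface on which it acts faithfully.

The irreducible representations of $G$ are $\mathbf 1,U,\bar U,V_6,V_7,V_8$, where $\dim U=3$. The faithful irreducible representations of $\mathrm{SL}_2(7)$ have dimensions $4,4,6,6,8$. The characters of degree 3 and 4 generate $\mathbb Q(\sqrt{-7})$. If $\sqrt{-7}\notin F$, we obtain the following.

**(R1)** A representation of $\mathrm{SL}_2(7)$ of dimension at most 5 with character in $F$ is trivial.

**(R2)** Every $F$-representation of $G$ is a sum of trivial representations and of *blocks* $U\oplus\bar U$, $V_6$, $V_7$, $V_8$. Each block is defined over $\mathbb Q$ and has exactly one invariant quadric. Each block contains every non-zero weight once. Its weight-zero part, as a representation of $\Gamma/\langle\tau\rangle$, is $0$, $0$, $\mathbf 1$, $\omega\oplus\bar\omega$ respectively, where $\omega$ has order 3.

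There is no $G$-invariant curve of degree at most 3 in $\mathbb P(U)$. A faithful action of $\mathfrak S_4$ on $\mathbb P^2$ is the octahedral one. Its only invariant curves of degree at most 3 are a smooth conic and the triangle $xyz=0$.

By (D2), $U$ is defined over $\mathbb Q(\sqrt{-7})$. Let $h$ be an invariant positive definite hermitian form on it. The rational quadratic form $q_0(v)=h(v,v)$ equals $\langle a,b,c\rangle\otimes\langle1,7\rangle$ with $a,b,c>0$. It is similar to a subform of $\langle1,ab\rangle\otimes\langle1,ac\rangle\otimes\langle1,7\rangle$, which is isometric to $\pi$ by Hasse–Minkowski. So $q_0$ is a neighbour of $\pi$.

The two 6-dimensional blocks have isomorphic restrictions to $\Gamma$, and this restriction has only one invariant quadric. Hence the invariant form of either block is similar to $q_0$.

**Lemma 2.1.** *If $s(k)\le4$, then $G\subset\mathrm{Cr}_3(k)$.*

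*Proof.* If $\sqrt{-7}\in k$, use $\mathbb P(U)\times\mathbb P^1$. Otherwise, consider the threefold $\{h(v,v)=0\}$ in the Weil restriction of $\mathbb P(U)$ from $k(\sqrt{-7})$ to $k$. The group $G$ acts faithfully on it. Since $q_0$ is isotropic, $h=x\bar z+z\bar x+cy\bar y$ in suitable coordinates. The chart $z=1$ is $\{x+\bar x=-cy\bar y\}\cong\mathbb A^3_k$. ∎

**Lemma 2.2.** *A smooth projective geometrically connected $F$-curve with a faithful $G$-action has genus at least 3. If $\sqrt{-7}\notin F$, its genus is at least 6, and $G$ does not act faithfully on any geometrically rational $F$-surface.*

*Proof.* The genus cannot be 0 or 1, so $G$ acts faithfully on holomorphic 1-forms. This gives the claims on curves.

For a surface, the equivariant MMP cannot end with a conic bundle, so it ends with a del Pezzo surface. Orbits have at least 21 points, so this surface is $G$-minimal over $\bar F$. By [DI] it is geometrically $\mathbb P^2$ or has degree 2. In both cases (D1) gives a non-trivial 3-dimensional representation with character in $F$, contradicting (R1). ∎

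## 3. Fano models for the Klein group

Sections 3–5 prove Theorem B for $G=\mathrm{PSL}_2(7)$. Suppose that $G\subset\mathrm{Bir}(X_0)$, where $X_0$ is a geometrically rationally connected threefold and
$$s(k(X_0))>4.$$
Then $\sqrt{-7}\notin k$, and $q_0$ is anisotropic over $k(X_0)$.

"Invariant" now means invariant under $\mathcal G=G\times\mathrm{Gal}(\bar k/k)$. A *model* is a normal projective $G$-variety over $k$ that is equivariantly birational to $X_0$. A *Fano model* is a terminal model $X$ with $-K_X$ ample and $\operatorname{rk}\mathrm{Cl}(X)^{\mathcal G}=1$.

Choose a Galois automorphism $\sigma$ that moves $\sqrt{-7}$. It multiplies weights by a non-square modulo 7, while $\Gamma$ multiplies them by all non-zero squares. Hence there is an element
$$\theta=(\gamma,\sigma)\in\mathcal G,\qquad\gamma\in\Gamma,$$
which preserves the fixed locus of $\tau$ on every model and **changes the signs of all weights**.

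**Lemma 3.1.** *No model has an equivariant dominant rational $k$-map to a curve or surface with geometrically rationally connected generic fibre. In particular, Fano models exist.*

*Proof.* By Lemma 2.2, $G$ acts trivially on the base $B$. It therefore acts faithfully on the generic fibre. Since $\sqrt{-7}\notin k(B)$, this contradicts Lemma 2.2. ∎

**Lemma 3.2.** *Let $X$ be a terminal model.*

1. *$G$ fixes no curve pointwise.*
2. *A $G$-fixed point is smooth or of type $\frac12(1,1,1)$.*
3. *A $\Gamma$-fixed point $P$ of index at most 3 is not an ordinary double point, and $\theta P\ne P$. If its stabilizer is $\Gamma$, then $\theta P\notin G\cdot P$.*

*Proof.* (1) At a general point of such a curve, the tangent space would be a faithful 3-dimensional representation with a trivial summand. There is none.

(2) Let $r$ be the index and $T$ the tangent space of the index-one cover. The lifts of $G$ form a central extension by $\mu_r$. Its derived group is $G$ or $\mathrm{SL}_2(7)$, and it acts faithfully on $T$.

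Suppose that the cover is singular, so $\dim T=4$. If $T$ is irreducible, it has no invariant quadric. Otherwise $T$ is $\mathbf 1\oplus U$ or $\mathbf 1\oplus\bar U$, and the 3-jet of the invariant equation involves only one variable. Neither case gives a compound Du Val point. So $T$ is irreducible of dimension 3, and $\mu_r$ acts by scalars. Terminality gives $r\le2$.

(3) The element $\tau$ has a unique lift of order 7 to the index-one cover, and this lift is conjugate to its square. Since $\dim T\le4$, the non-zero weights on $T$ are exactly $\{1,2,4\}$ or $\{3,5,6\}$. The element $\theta$ exchanges these two types, so $\theta P\neq P$.

The weights $\pm(0,1,2,4)$ admit no non-degenerate semi-invariant quadratic form, which excludes an ordinary double point. Finally, $\Gamma$ is self-normalizing, so it fixes only one point of $G/\Gamma$. ∎

**Lemma 3.3.** *Let $X$ be a Fano model, let $d=(-K_X)^3$, and let $N$ be the size of its Reid basket. Then $2K_X$ is Cartier, $N\le15$, $d\le72-\frac92N$, and*
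$$h^0(-K_X)=\frac d2+3-\frac N4,\qquad h^0(-2K_X)=\frac{5d}2+5-\frac N4.\tag{1}$$
*If $h^0(-K_X)\ge6$, all non-Gorenstein points have type $\frac12(1,1,1)$. They then consist of $G$-fixed points and at most one $G$-orbit of length 7.*

*Proof.* Suppose that $T_X$ is not slope semistable with respect to $-K_X$. Its maximal destabilizing subsheaf is invariant and has positive slope. It is therefore a foliation, and it is ample on a general complete intersection curve of high degree. By [KST, Theorem 1], the general leaves of such a foliation are algebraic and rationally connected. This contradicts Lemma 3.1.

So $T_X$ is semistable. Restrict it to a general smooth surface in $|-mK_X|$ with $m$ large and divisible. The Mehta–Ramanathan theorem and Bogomolov's inequality give $d\le3(-K_X\cdot c_2)$. By [R, §10],
$$-K_X\cdot c_2=24-\sum(r-1/r),$$
where the sum runs over the basket. Hence this sum is less than 24, and $N\le15$.

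A $G$-orbit of non-Gorenstein points therefore has length 1, 7, 8 or 14.

- In length 1 or 14 the points have type $\frac12(1,1,1)$, by Lemma 3.2 or by the bound on the sum.
- In length 8 the index is at most 3. Lemma 3.2(3) then produces 16 points, which is impossible.
- In length 7 each point has basket $(2)$, $(2,2)$ or $(3)$.

The basket $(3)$ means a point of type $\frac13(1,1,2)$ fixed by $\mathfrak S_4$. The lifted group preserves the two eigenspaces of $\mu_3$, which have dimensions 2 and 1. Its derived group acts trivially on the second, so it meets $\mu_3$ trivially and is isomorphic to $\mathfrak A_4$. It then acts faithfully on the first, which is impossible.

Thus $2K_X$ is Cartier, and the bound on $d$ follows. Formula (1) is orbifold Riemann–Roch together with Kawamata–Viehweg vanishing. It gives $h^0(-K_X)\le39-\frac52N$. So $h^0(-K_X)\ge6$ forces $N\le13$, which proves the last assertion. ∎

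**Lemma 3.4.** *Let $X$ be a Fano model and $S\in|-K_X|$ an invariant divisor. Then $S$ is a smooth K3 surface contained in the smooth locus of $X$, and $X$ is Gorenstein.*

*Proof.* Suppose that the log canonical threshold $c$ of $S$ is less than 1. Since $-(K_X+cS)$ is ample, the pair $(X,cS)$ has a unique minimal log canonical centre [A2, Theorem 6.6]. This centre is invariant. By subadjunction [Ka] it is a point, a rational curve or a rational surface. Lemmas 2.2 and 3.2 exclude all three. So $(X,S)$ is log canonical.

Suppose that it is not purely log terminal, and take a $G$-equivariant dlt modification. The dual complex is connected of dimension 1 or 2. By [KX] it is a quotient of a sphere by a finite orthogonal group. So it is a segment, circle, disc, sphere or real projective plane.

The group $G$ cannot act faithfully on any of these spaces. Hence it preserves an edge, that is, a one-dimensional stratum. This curve has genus at most 1 by adjunction, so $G$ fixes it pointwise. This contradicts Lemma 3.2(1).

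Thus $S$ is normal and log terminal, with $K_S\sim0$ and $H^1(\mathcal O_S)=0$. It is a K3 surface with Du Val singularities, and $G$ acts on it faithfully and symplectically. On the minimal resolution, $H^2(\mathbb Q)^G$ has dimension 3 [Mu], so $\mathrm{Pic}^G$ has rank 1. There are therefore no exceptional curves, and $S$ is smooth.

A non-Gorenstein point of $X$ would lie on $S$. The index-one cover would then induce a non-trivial connected covering of a punctured neighbourhood in $S$, which is impossible. So $S$ is Cartier and $X$ is smooth along it. ∎

The next proposition adapts an argument of [Al] and [CPP].

**Proposition 3.5.** *Let $X$ be a Fano model and $\mathcal M$ an invariant mobile linear system with $-K_X\equiv\lambda\mathcal M$. Then $\lambda\le1$. If $\lambda=1$, then $(X,\mathcal M)$ is canonical.*

*Proof.* Put $L=-2K_X$. Then $\lambda=L^3/(2L^2\cdot\mathcal M)$, and $L^3\le576$ by Lemma 3.3. So only finitely many values $\lambda\ge1$ occur among all pairs $(X,\mathcal M)$. Suppose that the largest is $\lambda>1$. Choose a rational $t\in(1,\lambda)$ exceeding all the other values.

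Resolve $X$ and the base locus of $\mathcal M$ equivariantly, and run the $(K+t\mathcal M)$-MMP. The mobile pair stays terminal, and $K+t\mathcal M$ is not pseudo-effective. By Lemma 3.1 we reach a Fano model. Its value exceeds $t$, so it equals $\lambda$. We may therefore assume that $(X,\mathcal M)$ is terminal.

By [Al, Lemma 1.22], the base points of such a system are isolated smooth points of $X$ at which $\mathcal M$ has multiplicity one. So a general $S\in\mathcal M$ is a smooth del Pezzo surface in the smooth locus.

The group $\mathrm{Cl}(X)$ is torsion free. Otherwise the associated cyclic cover would restrict to a connected non-trivial étale cover of the ample divisor $S$.

Write $\mathrm{Cl}(X)^{\mathcal G}=\mathbb ZA$ with $A$ ample. Vanishing gives $H^1(A-S)=0$, so $h^0(A)\ge h^0(A|_S)\ge2$. The system $|A|$ is mobile because $A$ is the generator. Maximality of $\lambda$ now gives $S\sim A$. Thus $A$ is Cartier and $-K_X\sim\lambda A$ with $\lambda\ge2$ an integer.

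So $X$ is geometrically $\mathbb P^3$, a quadric, or a terminal del Pezzo threefold of degree $n=A^3\le7$. In the last case $h^0(A)=n+2$. We use the classification of these varieties [Sh, KP2], together with (D1).

- *$\mathbb P^3$, a quadric, or $n\le3$.* By (R1), $G$ acts trivially on $|A|$. But the associated map has degree at most 2 or has fibres of genus one. This is impossible.
- *$n=4$ or $5$.* Here $X\subset\mathbb P^{n+1}$ lies on exactly 2 or 5 independent quadrics respectively, and all are $G$-invariant by (R1). But a non-trivial representation of dimension 6 or 7 with character in $k$ has at most 1 or 2 independent invariant quadrics respectively.
- *$n=7$.* Then $X$ is the blow-up of a point of $\mathbb P^3$, and its invariant class group has rank 2.
- *$n=6$.* The group $G$ cannot act faithfully on $(\mathbb P^1)^3$. So $X$ is a divisor of bidegree $(1,1)$ in $\mathbb P^2\times\mathbb P^2$.

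In the last case both projections are $G$-equivariant, and $G$ acts faithfully on both bases. Hence $X\subset\mathbb P(U)\times\mathbb P(\bar U)$ is defined by the unique invariant pairing. By Schur's lemma the equivariant projection to $\mathbb P(U)$ is unique. So it is defined over $k(\sqrt{-7})$, and the other projection is its conjugate. The generic point of $X$ then gives a non-zero vector with $h(v,v)=0$. This contradicts the anisotropy of $q_0$ over $k(X)$.

We have shown that $\lambda\le1$. If $\lambda=1$ and $(X,\mathcal M)$ is not canonical, then on a resolution $K+\mathcal M$ is equivalent to an exceptional divisor with a negative coefficient. It is not pseudo-effective, so the $(K+\mathcal M)$-MMP produces a Fano model with $\lambda>1$. This is impossible. ∎

**Lemma 3.6.** *Every Fano model has $|-K_X|\ne\varnothing$.*

*Proof.* Otherwise (1) gives $N=12+2d$, so $d\le\frac32$. For $L=-2K_X$ we get $L^3=8d\le12$ and $3\le h^0(L)=2d+2\le5$. By (R1), $G$ acts trivially on the image $T\subset\mathbb P^{2d+1}$ of the map given by $|L|$.

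Ambro's theorem [A1] says that if $L$ is an ample Cartier divisor proportional to $-K$ on a log terminal Fano threefold, then a general $S_1\in|L|$ gives a purely log terminal pair. In particular $S_1$ is normal and irreducible, so $\dim T\ne1$. Also $\dim T\ne3$, since $L^3<168$.

So $T$ is a non-degenerate surface, of degree at least $2d$. The closure $C$ of a general fibre satisfies $L\cdot C\le L^3/\deg T\le4$. Each component $C_1$ of $C$ is therefore $G$-stable. By Lemmas 3.2(1) and 2.2, its geometric genus $p$ is at least 3.

The curve $C_1$ is a reduced component of $S_1\cap S_2$, where $S_1,S_2\in|L|$ are general. On the minimal resolution of $S_1$, the pull-back of $K_X+2L$ has the form $K+\tilde C_1+\Delta$, where $\Delta\ge0$ does not contain $\tilde C_1$. Hence
$$2p-2\le(K_X+2L)\cdot C_1=\tfrac32L\cdot C_1.$$
It follows that $L\cdot C_1\ge3$. So $C$ is irreducible and $p\le4$. The generic fibre over $k(T)$ now contradicts Lemma 2.2. ∎

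For a Fano model $X$, put $W=H^0(X,-K_X)$ and define $g$ by $\dim W=g+2$.

**Proposition 3.7.** *We have $g\ge7$. Let $Y\to X$ be the blow-up of the non-Gorenstein points. Then $Y$ is terminal and Gorenstein, and $|-K_Y|$ is the transform of $|-K_X|$. This system is base point free. It defines a birational morphism $\varphi\colon Y\to Z\subset\mathbb P^{g+1}$ onto the anticanonical model, and the ideal of $Z$ is generated by quadrics.*

*Proof.* **Step 1: $-K_Y$ is nef and big.** We may assume that $X$ is not Gorenstein. Lemmas 3.4 and 3.6 give $W^G=0$ and $\dim W\ge6$. By Lemma 3.3, the exceptional divisors $E_i$ are planes with normal bundle $\mathcal O(-2)$. The stabilizer of $E_i$ is $G$ or $\mathfrak S_4$. It acts faithfully on $E_i$, because the kernel is cyclic and normal.

By Proposition 3.5, $|-K_X|$ is mobile and $(X,|-K_X|)$ is canonical. So its multiplicity along $E_i$ is $\frac12$, and its transform is $|-K_Y|$. The image of $W$ in the irreducible representation $H^0(E_i,\mathcal O(1))$ is non-zero, so it is everything. Thus the base locus misses every $E_i$, and $-K_Y$ is nef. Finally, $(-K_Y)^3=d-N/2=2g-2>0$.

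**Step 2: there are no base points.** The anticanonical model $Z$ is a Fano threefold with canonical Gorenstein singularities. By [Sh], a non-empty base locus of $|-K_Z|$ is either a smooth rational curve in the smooth locus or a single compound Du Val point. The curve is excluded as in Lemma 3.2(1). The point would be a $G$-fixed $k$-point with tangent space of dimension at most 4, contradicting (R1).

**Step 3: $g\ge5$.** If $g\le4$, the anticanonical morphism has degree at most 6, so $G$ acts non-trivially on $W$. Hence $g=4$ and $W$ is a 6-dimensional block.

Since $h^0(-2K_Y)=20<21$, the image lies on a quadric. A non-degenerate threefold in $\mathbb P^5$ lies on at most three independent quadrics. By (R1), the image therefore lies on the invariant quadric. This makes $q_0$ isotropic over $k(X)$, a contradiction.

**Step 4: the ideal is generated by quadrics.** If $-K_Z$ is not very ample, the image is a threefold of minimal degree. If it is very ample but the ideal is not generated by quadrics, then the quadrics cut out a fourfold of minimal degree. For both statements see [CPS].

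Since $g\ge5$, this variety of minimal degree is a scroll of degree at least 3, possibly a cone, or a cone over the Veronese surface. Its unique ruling, or the net of conics on the Veronese surface, induces an invariant mobile system $\mathcal M$ on $X$. The members of $\mathcal M$ map into linear subspaces of codimension at least 2. So $h^0(-K_X-\mathcal M)\ge2$, which contradicts Proposition 3.5.

**Step 5: $g\ne5,6$.** Let $I_n$ be the degree-$n$ part of the ideal of the projectively normal variety $Z$. If $g=5$, then $\dim I_2=3$, so $I_2$ is a trivial representation. But $\dim(\mathrm{Sym}^2W)^G\le2$ by (R2).

If $g=6$, Riemann–Roch gives $\dim I_2=36-30=6$ and $\dim I_3=120-77=43$. Since $\dim(\mathrm{Sym}^2W)^G\le4$, the representation $I_2$ is a block. The kernel of the surjection $I_2\otimes W\to I_3$ has dimension 5, so it is trivial. But $W$ contains only one block, so $\dim(I_2\otimes W)^G\le2$. ∎

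## 4. There is no Gorenstein Fano model

Let $X\subset\mathbb P^{g+1}$ be a Gorenstein Fano model. By Proposition 3.5 it has index one.

By [N, JR], $X$ deforms to a smooth Fano threefold $X^{\rm sm}$ with the same Picard group, intersection form and canonical class. Moreover,
$$|\mathrm{Sing}\,X|\le20-\rho+h^{1,2},\tag{2}$$
where $\rho$ and $h^{1,2}$ are the invariants of $X^{\rm sm}$.

If $\rho=1$, we use Iskovskikh's classification [IP]. If $\rho>1$, we use [P2, Theorem 1.2]. That theorem lists the smooth Fano threefolds whose Picard lattice has a finite symmetry group preserving $K$ and the intersection form, with invariants of rank one. In index one it gives
$$(\rho,-K^3)=(2,12),\ (2,20),\ (2,28),\ (3,12),\ (3,30),\ (4,24).$$
So either $g=7$, or we are in the following table. Here $\chi=\chi_{\rm top}(X^{\rm sm})=2+2\rho-2h^{1,2}$.

| $g$ | 8 | 9 | 10 | 11 | 12 | 13 | 15 | 16 |
|---|---|---|---|---|---|---|---|---|
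| $\rho$ | 1 | 1 | 1 | 2 | 1 | 4 | 2 | 3 |
| $h^{1,2}$ | 5 | 3 | 2 | 3 | 0 | 1 | 0 | 0 |
| $\chi$ | −6 | −2 | 0 | 0 | 4 | 8 | 6 | 8 |

**Lemma 4.1.** *If $g\ge8$, then $\tau$ fixes no singular point of $X$, and $\chi_{\rm top}(X^\tau)\equiv\chi\pmod7$.*

*Proof.* By Lemma 3.2(2), the stabilizer of a $\tau$-fixed singular point is $\Gamma$ or $\langle\tau\rangle$.

In the first case Lemma 3.2(3) gives 16 singular points that are not ordinary double points. Each deforms to an $A_2$ singularity, so its Milnor fibre contains two 3-cycles with intersection number $\pm1$. These Milnor fibres are disjoint subsets of $X^{\rm sm}$. Hence $b_3(X^{\rm sm})\ge32$, contrary to the table.

In the second case there are at least 24 singular points. By (2), $g=8$ and $\mathrm{Sing}\,X$ is a single $G$-orbit. Since $\dim W=10$, (R2) gives $\dim W^G\ge2$. The $G$-invariant sections vanishing on this orbit form a non-zero Galois-stable subspace. This contradicts Lemma 3.4.

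So $\tau$ acts freely on $\mathrm{Sing}\,X$. The difference $\chi_{\rm top}(X)-\chi$ is the sum of the Milnor numbers, so it is divisible by 7. Finally, $\chi_{\rm top}(X^\tau)\equiv\chi_{\rm top}(X)\pmod 7$. ∎

**Lemma 4.2.** *$W^G=0$.*

*Proof.* Otherwise Lemma 3.4 gives an invariant smooth K3 surface $S\in|-K_X|$. The symplectic automorphism $\tau$ has exactly three fixed points on $S$ (Nikulin; see [Mu]). The tangent weights at each have the form $\{w,-w\}$. The action of $\Gamma$ shows that each of the pairs $\pm1,\pm2,\pm4$ occurs once.

Hence $\theta$ fixes each of the three points. The weight in the direction normal to $S$ equals its own negative, so it is zero. Thus $\tau$ acts trivially on the fibres of $-K_X$ at these points.

By the holomorphic Lefschetz formula, the trace of $\tau$ on $H^0(S,-K_X|_S)$ equals its Lefschetz number on $\mathcal O_S$, which is 2. So $g+1\equiv2\pmod7$. In particular $g\ge8$, and Lemma 4.1 applies.

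Let $P\in S$ be the point with weights $\pm1$. The component $C$ of $X^\tau$ through $P$ is a smooth curve in the smooth locus of $X$. It meets $S$ transversally at $P$. It meets $S$ nowhere else, because its normal weights are constant. Therefore $-K_X\cdot C=1$, and
$$\deg N_{C/X}=1+\deg K_C$$
is odd.

On the other hand, $N_{C/X}$ is the sum of two line bundles of weights $1$ and $-1$. The element $\theta$ preserves $C$ and exchanges them. So $\deg N_{C/X}$ is even, a contradiction. ∎

By (R2), $g+2$ is now a sum of numbers from $\{6,7,8\}$. This leaves $g\in\{10,11,12,13,16\}$.

The fixed locus of $\tau$ in $\mathbb P^{g+1}$ is a disjoint union of linear spaces $\Lambda_0,\dots,\Lambda_6$, indexed by weights. They are as follows.

| $g$ | block dimensions | $\Lambda_0$ | $\Lambda_j$ for $j\ne0$ | $\chi \bmod 7$ |
|---|---|---|---|---|
| 10 | 6+6 | empty | line | 0 |
| 11 | 6+7 | point | line | 0 |
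| 12 | 7+7 or 6+8 | line | line | 4 |
| 13 | 7+8 | plane | line | 1 |
| 16 | 6+6+6 | empty | plane | 1 |

Each $X\cap\Lambda_j$ is an intersection of quadrics. If it is non-empty, its Euler characteristic is 1 or 2 when $\Lambda_j$ is a line, and lies between 1 and 4 when $\Lambda_j$ is a plane.

The six sets with $j\ne0$ are permuted transitively by $\Gamma$ and $\theta$. Let $a$ be their common Euler characteristic, and put $b=\chi_{\rm top}(X\cap\Lambda_0)$. Lemma 4.1 gives
$$b-a\equiv\chi\pmod7.\tag{3}$$
For $g=12$ this is impossible, since $|b-a|\le2$.

In the other cases we claim that $X\cap\Lambda_0=\varnothing$. A $\Gamma$-fixed point of $X$ is smooth, and its tangent representation has trivial determinant. So it corresponds to a $\Gamma$-invariant vector of $W^*$. For $g=11$ and $g=13$ there is only one such point of $\mathbb P^{g+1}$. It is fixed by $\theta$, so it does not lie on $X$ by Lemma 3.2(3). This proves the claim for $g=11$.

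For $g=13$, the group $\Gamma/\langle\tau\rangle$ of order 3 thus acts freely on $X\cap\Lambda_0$. This set therefore contains no line or conic, and it consists of 0 or 3 points. These are isolated fixed points of $\tau$. A triple of non-zero weights is never equal to its negative, so $\theta$ shows that their number is even. The claim follows.

Now $b=0$. Also $a>0$, because $\tau$ has a fixed point by the holomorphic Lefschetz formula on an equivariant resolution. So $1\le a\le4$, whereas (3) requires $a\equiv0$ or $6\pmod7$. Hence no Gorenstein Fano model exists.

## 5. There is no non-Gorenstein Fano model

Choose a Fano model $X$ with $h^0(-K_X)$ maximal. This is possible by Lemma 3.3. By Section 4 it is not Gorenstein, so $W^G=0$ by Lemma 3.4. Since $g\ge7$, (R2) gives
$$g\ge10.\tag{4}$$

We use the notation $Y$, $E_i$ and $\varphi\colon Y\to Z$ of Proposition 3.7. Each $E_i$ maps isomorphically onto a plane $\Pi_i\subset Z$, and these planes are distinct.

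A general $S\in|-K_Y|$ is a smooth K3 surface. Put $H=-K_Y|_S$. The curves $e_i=E_i\cap S$ are disjoint $(-2)$-curves with $H\cdot e_i=1$. For a non-zero effective divisor $B$ on $S$ we have
$$B^2\ge0\ \Longrightarrow\ H\cdot B\ge3.\tag{5}$$
Indeed, $B$ moves by Riemann–Roch, and $\varphi(S)$ is not covered by lines or conics.

### A contractible divisor meeting $E_1$

The variety $Y$ is weak Fano, and its invariant divisors are $\mathbb Q$-Cartier. By [BCHM], its cone of invariant effective divisors is rational polyhedral, and we may run the equivariant MMP for any such divisor. The cone has dimension at least 2. Its extremal rays are spanned by $\mathcal G$-orbits of prime divisors.

Since $-K_Y\cdot e_1=1$, one of these orbits $D$ satisfies $D\cdot e_1>0$. No $E_i$ is a component of $D$, and some component $D_1$ meets $E_1$ along a curve.

Run the $D$-MMP. A terminal Gorenstein threefold has no $K$-negative small contraction [Mo, (2.3.2)]. So all small steps are flops over $Z$, and they preserve the terminal Gorenstein weak Fano property.

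Suppose that $D$ is never contracted. It then becomes semiample. It is non-zero and not big, so it defines a fibration with weak Fano general fibre. This contradicts Lemma 3.1. Hence, after flops, $D$ is contracted by an extremal contraction that is either $K$-trivial or $K$-negative.

### The $K$-trivial case

Here $D$ is $\varphi$-exceptional. Let $\Sigma\subset Z$ be the union of the curves that are images of $\varphi$-exceptional prime divisors. The surface $S$ has a contracted curve over each point of $\Sigma\cap\varphi(S)$. Since $\rho(S)\le20$, we get $\deg\Sigma\le19$.

Let $\Sigma_i$ be the one-dimensional part of $\Sigma\cap\Pi_i$. Then $\Sigma_1\ne\varnothing$. Over each point of $\Sigma_i\cap\varphi(S)$ there is a contracted $(-2)$-curve $f$ meeting $e_i$. Applying (5) to $e_i+f$ gives $e_i\cdot f=1$.

If $\deg\Sigma_1\ge4$, we obtain a divisor $2e_1+f_1+f_2+f_3+f_4$ of square 0 and degree 2. This contradicts (5). So $\deg\Sigma_1\le3$. The stabilizer of $\Pi_1$ is therefore $\mathfrak S_4$, and $\Sigma_1$ is the invariant conic or triangle. Let $\Pi_1,\dots,\Pi_7$ be the $G$-orbit of $\Pi_1$.

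If the $\Sigma_i$ are conics, none lies in another of these planes. So $S$ contains seven disjoint chains $f_i,e_i,f_i'$ of $(-2)$-curves. They span a lattice of rank 21, which is impossible.

If the $\Sigma_i$ are triangles, their sides form one $G$-orbit of lines. Its length divides 21 and is at most 19. So two of the planes share a side. By double transitivity, any two of the seven planes meet along a line. They therefore have a common line or lie in a common $\mathbb P^3$.

A common line would be $\mathfrak S_4$-invariant in $\Pi_1$. A common $\mathbb P^3$ would lie in every quadric containing $Z$, and hence in $Z$. Both are impossible.

### The $K$-negative case

Contract $D$ and continue with the $K$-MMP. This gives a birational contraction $Y\dashrightarrow X'$ to a Fano model. Push-forward embeds $H^0(-K_Y)$ in $H^0(-K_{X'})$, and maximality makes this an equality.

Let $Y'\to X'$ be the blow-up from Proposition 3.7. The pairs $(Y,|-K_Y|)$ and $(Y',|-K_{Y'}|)$ are defined by the same space of rational 3-forms, so they have the same discrepancies. Both pairs are terminal. Hence $Y\dashrightarrow Y'$ is an isomorphism in codimension one over $Z$.

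Over the complement of a finite subset of $Z$, both $Y$ and $Y'$ are the minimal resolution of transversal Du Val singularities. So the map is an isomorphism near $S$. Since $D$ is contracted on $X'$, its components are among the exceptional planes of $Y'\to X'$.

The distinct planes $\Pi_1$ and $\varphi(D_1)$ meet along a line. The $G$-orbit of either plane has at most seven members. So the orbit of this line under the stabilizer of either plane has at most seven members. A faithful $G$-action on a plane has no orbit of fewer than 21 lines. Hence both stabilizers are $\mathfrak S_4$.

By Lemma 3.3, $D$ and the $\mathcal G$-orbit $E$ of $E_1$ each have seven components. The divisor $D|_{E_1}$ is supported on an $\mathfrak S_4$-invariant union of lines, so its degree $m$ is at least 3. Put $B=(E+D)|_S$. Then
$$H\cdot B=14,\qquad B^2=-14-14+14m\ge14.$$
The Hodge index theorem gives $14(2g-2)\le14^2$. So $g\le8$, contradicting (4).

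No Fano model exists, contrary to Lemma 3.1. **This proves Theorem B for $\mathrm{PSL}_2(7)$.**

## 6. The remaining groups

Now let $G$ be $\mathfrak A_7$, $\mathrm{PSp}_4(3)$, $\mathrm{SL}_2(8)$ or $\mathrm{PSL}_2(11)$. By [P1, Theorem 1.5], a rationally connected $G$-threefold over $\bar k$ is $G$-birational to one of seven Fano threefolds. One is the intersection of a quadric and a cubic with an $\mathfrak A_7$-action, which is irrational [B].

The other six are the varieties $Y$ below. All are smooth except the Burkhardt quartic, which is nodal. In the table, $\delta$ is the largest degree of a curve $C$ allowed by the inequality $-K_Y\cdot C<(-K_Y)^3$. The last column lists the proper subgroups of index at most $\max(\delta,h^0(-K_Y))$.

| $G$ | $Y$ | $\delta$ | $h^0(-K_Y)$ | subgroups |
|---|---|---|---|---|
| $\mathfrak A_7$ | $\mathbb P^3$ | 15 | 35 | $\mathfrak A_6$, $\mathrm{PSL}_2(7)$, $\mathfrak S_5$, $(\mathfrak A_4\times3){:}2$ |
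| $\mathrm{PSp}_4(3)$ | $\mathbb P^3$ | 15 | 35 | $2^4{:}\mathfrak A_5$ |
| $\mathrm{PSp}_4(3)$ | Burkhardt quartic | 3 | 5 | none |
| $\mathrm{SL}_2(8)$ | $Y_{12}\subset\mathbb P^8$ | 11 | 9 | $2^3{:}7$ |
| $\mathrm{PSL}_2(11)$ | Klein cubic | 11 | 15 | $\mathfrak A_5$, $11{:}5$ |
| $\mathrm{PSL}_2(11)$ | $Y_{14}\subset\mathbb P^9$ | 13 | 10 | $\mathfrak A_5$, $11{:}5$ |

In each case $G$ acts irreducibly on the ambient projective space. The rigidity used in the next lemma is essentially known [CS, CPP]. We include a short proof by their method.

**Lemma 6.1.** *Suppose that a $G$-threefold $X$ over $k$ is geometrically $G$-birational to some $Y$ in the table. Then $X$ is $G$-birational over $k$ to a form of $Y$.*

*Proof.* **There is no orbit of length at most $h^0(-K_Y)$.** The group $G$ has no faithful representation of dimension at most 4, so it has no fixed point. Among the listed subgroups, only $\mathrm{PSL}_2(7)$ and $\mathfrak A_5$ have faithful 3-dimensional representations. They act irreducibly on $\mathbb P^3$ and on the $\mathbb P^4$ containing the cubic, respectively. For $Y_{14}$, the index of $\mathfrak A_5$ is $11>10$.

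**There is no $G$-stable curve of degree at most $\delta$.** A reducible orbit of such degree consists of lines or conics. The stabilizer of a component is $\mathfrak A_6$, $\mathrm{PSL}_2(7)$, $2^3{:}7$, $11{:}5$ or $\mathfrak A_5$. The first four would fix a point of the component, which is impossible as above.

In the case of $\mathfrak A_5$ the component is a line. The ambient action is linear, so this line is fixed pointwise. The tangent representation at one of its points then cannot be faithful.

For an irreducible curve, Castelnuovo's bound gives genus at most $42$, $42$, $3$, $18$ for the four groups in the order of the table. Riemann–Hurwitz gives genus at least $54$, $310$, $7$, $26$ respectively. Here we use that $\mathfrak A_7$ is not a Hurwitz group [Cn].

**Rigidity.** Let $\mathcal D\equiv-K_Y$ be a rational multiple of a $G$-stable mobile system, and suppose that $(Y,\mathcal D)$ is not canonical. All discrepancies over $Y$ are at least 1. So $(Y,(2-\varepsilon)\mathcal D)$ is not klt for small $\varepsilon>0$.

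Along a curve in the non-klt locus, [Co, Theorem 3.1] gives $\operatorname{mult}(\mathcal D^2)>1$. The orbit of this curve would have degree at most $\delta$. So the locus is finite. By Nadel vanishing it has at most $h^0(-K_Y)$ points, a contradiction.

By the Noether–Fano inequality, every $G$-birational map from $Y$ to a $G$-Mori fibre space is an isomorphism. In particular, the semilinear Galois action on $\bar k(X)=\bar k(Y)$ is regular on $Y$. Galois descent gives the required form. ∎

**Corollary 6.2.** *In the situation of Lemma 6.1, $k$ contains $\sqrt{-7}$, $\sqrt{-3}$, $\zeta+\zeta^{-1}$ or $\sqrt{-11}$ when $G$ is $\mathfrak A_7$, $\mathrm{PSp}_4(3)$, $\mathrm{SL}_2(8)$ or $\mathrm{PSL}_2(11)$ respectively.*

*Proof.* In the first five rows, these numbers generate the character field of $H^0(Y,\mathcal O(1))$. Apply (D1).

For $Y_{14}$, suppose that $\sqrt{-11}\notin k$. The non-trivial irreducible degrees of $\mathrm{PSL}_2(11)$ are $5,5,10,10,11,12,12$. In a $k$-representation, the two characters of degree 5 occur equally often. So the 15-dimensional space of quadrics through $Y_{14}$ contains at least three independent invariants. But an irreducible representation has at most one invariant quadric. ∎

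### The group $\mathrm{SL}_2(8)$

Let $G=\mathrm{SL}_2(8)$ and $k_0=\mathbb Q(\zeta+\zeta^{-1})$. Let $R$ be one of the three 9-dimensional irreducible representations. Its restriction to a Sylow 2-subgroup contains each of the seven non-trivial characters once. By (D2), $R$ is defined over $k_0$, together with its invariant quadratic form.

By [P1, Example 2.11], $Y_{12}$ is obtained as follows. The spin representation attached to $R$ splits into summands of dimensions 7 and 9. One intersects the spinor variety $\mathrm{OG}(4,R)\subset\mathbb P^{15}$ with the projectivization of the second summand.

This construction is Galois-stable, so it gives a $G$-threefold $Y_R\subset\mathrm{OG}(4,R)$ over $k_0$. By Schur's lemma, $G$ has trivial centralizer in $\mathrm{Aut}(Y_{12})$. So equivariant forms are unique: over a field containing $k_0$, every form in Lemma 6.1 is the base change of some $Y_R$.

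**Proposition 6.3.** *For a field $F\supset k_0$, the following are equivalent:*

1. *$s(F)\le4$;*
2. *$Y_R(F)\ne\varnothing$;*
3. *$Y_R$ is $F$-rational.*

*Proof.* The equivalence of (2) and (3) holds for every smooth prime Fano threefold of genus 7 [KP1, Theorem 1.1].

**(2) implies (1).** The seven non-trivial eigenlines of a Sylow 2-subgroup in $R$ are defined over $k_0$ and are mutually orthogonal. An element of order 7 permutes them transitively. So the form on their span is similar to a sum of seven squares, which is a neighbour of $\pi$.

An $F$-point of $Y_R$ gives a 4-dimensional totally isotropic subspace of $R\otimes F$. It meets this span non-trivially. Hence $s(F)\le4$.

**(1) implies (2).** Let $T$ be the Hilbert scheme of conics on $Y_R$. Geometrically, $T\cong\mathrm{Sym}^2C$ for a smooth curve $C$ of genus 7, and the action of $G$ comes from a faithful action on $C$ [KPS, Theorem 1.1.1 and §4.3].

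By Riemann–Hurwitz, an element of order 7 has exactly two fixed points $P,Q\in C$. Its normalizer is dihedral of order 14. It exchanges $P$ and $Q$, since point stabilizers on a curve are cyclic. So $P+Q$ is the unique point of $T$ fixed by this normalizer. Therefore $T(k_0)\ne\varnothing$, and the field $F_0=k_0(T)$ is formally real.

Blowing up a general conic on a smooth prime Fano threefold of genus 7 starts a Sarkisov link to a smooth quadric threefold ([T]; [IP, Theorem 4.4.11]). The link is determined by the conic. Applying it to the generic conic, we see that $Y_R$ is birational over $F_0$ to a quadric $\{q=0\}$ with $\dim q=5$.

By the implication already proved, $\pi$ becomes hyperbolic over the function field of this quadric. It is anisotropic over $F_0$. The Cassels–Pfister subform theorem [L, Chapter X] therefore shows that $q$ is a neighbour of $\pi$.

Now suppose that $s(F)\le4$. Then $q$ is isotropic over $F(T)$. The Lang–Nishimura lemma gives an $F(T)$-point of $Y_R$, that is, a rational map $T_F\dashrightarrow Y_R$. Since $T$ has a smooth $F$-point, the same lemma gives $Y_R(F)\ne\varnothing$. ∎

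## 7. Proofs of the theorems

**Theorem B.** By [P1], only five groups need consideration. Sections 3–5 treat $\mathrm{PSL}_2(7)$, and hence also $\mathfrak A_7$, which contains it. For $\mathrm{PSp}_4(3)$ and $\mathrm{PSL}_2(11)$, Corollary 6.2 gives $\sqrt{-3}\in k$ or $\sqrt{-11}\in k$, so $s(k)\le4$. For $\mathrm{SL}_2(8)$, we have $k\supset k_0$ and $X$ is birational to some $Y_R$. Proposition 6.3 with $F=k(X)$ finishes the proof. ∎

**Theorem A.** Only the six listed groups can occur, by [P1]. Since $s(k(t_1,t_2,t_3))=s(k)$, Theorem B gives the conditions on the level. Corollary 6.2 gives the remaining conditions, because the $\mathfrak A_7$-threefold omitted from the table is irrational.

It remains to construct the actions.

- The groups $\mathfrak A_5\subset\mathfrak A_6$ act on the Segre cubic $\sum x_i=\sum x_i^3=0$ in $\mathbb P^5$. It is $\mathbb Q$-rational by projection from a rational node.
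- The groups $\mathrm{PSL}_2(7)$ and $\mathrm{SL}_2(8)$ are covered by Lemma 2.1 and Proposition 6.3.
- In the 4-dimensional representations of $2.\mathfrak A_7$ and $\mathrm{Sp}_4(3)$, an element of order 7 and a transvection, respectively, have eigenvalue 1 with multiplicity one. By (D2), these representations are defined over $\mathbb Q(\sqrt{-7})$ and $\mathbb Q(\sqrt{-3})$. They give the required subgroups of $\mathrm{PGL}_4(k)$. ∎
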